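\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,twoside,centering]{geometry}
\usepackage{amssymb}

\title[Triangulation algebras: a short proof]{Triangulation algebras are of
quasi-quaternion type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\stmod}{\underline{mod}}

\newcommand{\balpha}{\bar{\alpha}}
\newcommand{\oa}{\omega_\alpha}
\newcommand{\oba}{\omega_{\balpha}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gL}{\Lambda}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
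\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Ladkani's theorem that non-exceptional triangulation
algebras are finite-dimensional, symmetric, tame and 2-CY-tilted, and that
they and their mutations are derived equivalent algebras of quasi-quaternion
type.

A trace on the path algebra yields at once a basis, a symmetrizing form and a
flat family containing the Brauer graph algebra. A single weight function on
the arrows yields both the zero relations and the degeneration. The derived
equivalences are obtained for all cluster-tilting objects simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Ladkani14b} Ladkani introduced triangulation algebras, which link
Erdmann's algebras of quaternion type~\cite{Erdmann90} to the Jacobian
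algebras of triangulated closed surfaces. This note contains a short and
uniform proof of the main theorem of that paper.

A finite-dimensional algebra is of \emph{quasi-quaternion type} if it is
indecomposable, symmetric, tame of infinite representation type, and
$\Omega^4 M \simeq M$ for every object $M$ of its stable module category.
The ground field $K$ is arbitrary. Statements about representation type and
degenerations refer to the algebras obtained by extending scalars to an
algebraic closure $\overline{K}$.

A triangulation algebra is built from a quiver with two permutations $f$ and
$g$ of its arrows, where $f^3=1$, and from a multiplicity and a scalar for each
cycle of $g$. The notation is recalled in Section~\ref{ssec:quiver}.

\begin{theorem}[{\cite[Theorem~1.1]{Ladkani14b}}] \label{t:main}
Let $(Q,f)$ be a connected triangulation quiver with admissible multiplicities
$m$ and scalars $c$. Suppose that $(Q,f,m)$ is not exceptional, and put
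\[
\gL = \wh{KQ} \big/ \overline{\langle \balpha f(\balpha) -
c_\alpha \oa^{m_\alpha-1} \oa' \rangle}_{\alpha \in Q_1}.
\]
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:finite}
The dimension of $\gL$ is finite, and
\[
\gL \simeq KQ \big/ \langle \alpha \cdot f(\alpha) \cdot gf(\alpha) \,,\,
\balpha f(\balpha) - c_\alpha \oa^{m_\alpha-1} \oa'
\rangle_{\alpha \in Q_1}.
\]
\item \label{it:symmetric}
The algebra $\gL$ is symmetric.
\item \label{it:tame}
The Brauer graph algebra
$\Gamma = KQ / \langle \alpha f(\alpha),\,
c_\alpha \oa^{m_\alpha} - c_{\balpha} \oba^{m_{\balpha}}
\rangle_{\alpha \in Q_1}$
is a degeneration of $\gL$, and $\gL$ is tame.
\item \label{it:potential}
The elements $\rho_\alpha = f(\alpha) f^2(\alpha) -
c_\alpha \omega_{g(\alpha)}^{m_\alpha-1} \omega'_{g(\alpha)}$ form a
hyperpotential, that is, $\sum_\alpha [\alpha,\rho_\alpha]=0$, with Jacobian
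algebra $\gL$. Thus $\gL \simeq \End_{\cC}(T)$ for a cluster-tilting object
$T$ in a 2-Calabi-Yau triangulated category $\cC$, namely the cluster category
of this hyperpotential.
\item \label{it:quasi}
The algebra $\gL$ is of quasi-quaternion type.
\item \label{it:mut}
If a cluster-tilting object $T' \in \cC$ is obtained from $T$ by mutations,
then $\End_{\cC}(T')$ is of quasi-quaternion type and derived equivalent
to~$\gL$.
\end{enumerate}
\end{theorem}

The closest earlier work is Ladkani's treatment of closed surfaces
in~\cite{Ladkani12} and his survey~\cite{Ladkani16}. Erdmann and
Skowro\'nski~\cite{ES18} start from the presentation in
part~\eqref{it:finite} and prove symmetry, tameness and periodicity, the last
in a stronger form and by explicit bimodule resolutions. A related class of
algebras is studied by Demonet~\cite{Demonet16}.

Our proof of parts~\eqref{it:finite}--\eqref{it:tame} rests on two
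observations which, to our knowledge, have not been used in this way before.
\begin{itemize}
\item
The symmetrizing form can be defined on the free path algebra, before any
basis of the quotient is known. It visibly kills the relations, and the
obvious spanning set has an obvious dual. This gives linear independence,
symmetry and flatness of a one-parameter family together
(Proposition~\ref{p:family}).
\item
The arrows can be weighted so that all the $f$-cycles in the potential have
one weight and all the $g$-cycles another, larger one (Lemma~\ref{l:weight}).
This gives both the zero relations and the degeneration, with no case
distinctions. The non-exceptional hypothesis is used only to construct these
weights.
\end{itemize}
The spanning set, the idea of rewriting a path into ever longer ones, and the
use of the alternating group in Lemma~\ref{l:except} come
from~\cite{Ladkani12}. Proving tameness by degeneration goes back, in this
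context, to Holm~\cite{Holm99}, and is also the method
of~\cite{ES18,Ladkani16}.

Part~\eqref{it:potential} is, as in~\cite{Ladkani14b}, a one-line identity
followed by the general construction of cluster categories.
Parts~\eqref{it:quasi} and~\eqref{it:mut} follow from the next statement.

\begin{theorem} \label{t:CY}
Let $T$ be a cluster-tilting object in a $\Hom$-finite 2-Calabi-Yau
triangulated category $\cC$, and suppose that $\gL=\End_{\cC}(T)$ is symmetric.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:period}
$\Omega^4 M \simeq M$ for every $M \in \stmod \gL$.
\item \label{it:tilt}
If $\cC$ is algebraic, then for every cluster-tilting object $T'$ of $\cC$
there is a two-term tilting complex over $\gL$ with endomorphism algebra
$\End_{\cC}(T')$.
\end{enumerate}
\end{theorem}

The first assertion is due to Ladkani~\cite{Ladkani14b} and
Valdivieso-D\'iaz~\cite{Valdivieso13}, and is closely tied to the results of
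Keller and Reiten~\cite{KellerReiten07}. The second replaces the comparison of
neighboring 2-CY-tilted algebras in~\cite[Theorem~1.5]{Ladkani14b}, and shows
that part~\eqref{it:mut} holds for all cluster-tilting objects, reachable or
not. Derived equivalences of this kind were obtained, under various
hypotheses, by Dugas~\cite{Dugas10}, Mizuno~\cite{Mizuno12},
August~\cite{August20} and Kortegaard~\cite{Kortegaard22}. The passage to
two-term complexes through a non-positive dg algebra is due to Br\"ustle and
Yang~\cite{BrustleYang13}, see also~\cite{FGPPP23}. We give direct proofs of
both assertions.

We use without proof only general theorems: tameness of special biserial
algebras, the behavior of tameness under degeneration and stable equivalence,
the construction of cluster categories, and derived Morita theory. Each is
stated where it is needed.

\section{Triangulation algebras and Brauer graph algebras}

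\subsection{Paths in triangulation quivers} \label{ssec:quiver}

Paths are composed from left to right, and $e_i$ is the trivial path at the
vertex $i$.

\begin{defn}
A \emph{triangulation quiver} $(Q,f)$ is a finite quiver in which every vertex
is the source of two arrows and the target of two arrows, with a permutation
$f$ of the set $Q_1$ of arrows such that $f^3=1$ and $\alpha f(\alpha)$ is a
path for each $\alpha$.
\end{defn}

Write $\balpha$ for the second arrow with the same source as $\alpha$, and put
$g(\alpha)=\overline{f(\alpha)}$. Then $gf^{-1}(\alpha)=\balpha$, so that
\begin{equation} \label{e:last}
g^{-1}(\balpha) = f^2(\alpha).
\end{equation}
We assume throughout that $Q$ is connected. The group $\langle f,g \rangle$
then acts transitively on $Q_1$, since an orbit containing one arrow incident
to a vertex contains all of them.

Let $n_\alpha$ be the size of the $g$-orbit of $\alpha$, and put
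\[
[\alpha]_k = \alpha \cdot g(\alpha) \cdots g^{k-1}(\alpha), \qquad
\oa = [\alpha]_{n_\alpha}, \qquad \oa' = [\alpha]_{n_\alpha-1},
\]
where $[\alpha]_0$ is the trivial path at the source of $\alpha$.
\emph{Multiplicities} and \emph{scalars} are functions
$m \colon Q_1 \to \bZ_{>0}$ and $c \colon Q_1 \to K^\times$ that are constant
on $g$-orbits. We assume that $m$ is \emph{admissible}, meaning that
$\ell_\alpha := m_\alpha n_\alpha \geq 3$ for all $\alpha$. Set
\[
A_\alpha = c_\alpha [\alpha]_{\ell_\alpha-1}
= c_\alpha \oa^{m_\alpha-1}\oa', \qquad
B_\alpha = c_\alpha [\alpha]_{\ell_\alpha} = c_\alpha \oa^{m_\alpha}, \qquad
\Delta_\alpha = \alpha f(\alpha) f^2(\alpha).
\]
The defining relations of $\gL$ read $\alpha f(\alpha) = A_{\balpha}$.
By~\eqref{e:last}, one and the same arrow completes both sides to cycles:
\begin{equation} \label{e:complete}
\alpha f(\alpha) \cdot f^2(\alpha) = \Delta_\alpha, \qquad
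A_{\balpha} \cdot f^2(\alpha) = B_{\balpha}.
\end{equation}

A path of length two is either an \emph{$f$-turn} $\alpha f(\alpha)$ or a
\emph{$g$-turn} $\alpha g(\alpha)$, and never both. A path without $f$-turns
is a \emph{$g$-path}. A path containing turns of both kinds is \emph{mixed};
equivalently, it has a subpath of the form
\[
y_\alpha = \alpha \cdot g(\alpha) \cdot fg(\alpha) \qquad \text{or} \qquad
z_\alpha = \alpha \cdot f(\alpha) \cdot gf(\alpha).
\]
We use these terms also for non-zero multiples of paths. Admissibility says
that every $A_\alpha$ contains a $g$-turn.

The triple $(Q,f,m)$ is \emph{exceptional} if it is one of the following.
\begin{itemize}
\item
The \emph{tetrahedron} with $m=1$. Its twelve arrows are the corners of the
faces of a tetrahedron; $f$ rotates them within the faces and $g$ around the
vertices.
\item
The \emph{punctured monogon}, with $f=(\alpha\,\beta\,\gamma)(\eta)$,
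$g=(\alpha)(\beta\,\eta\,\gamma)$, $m_\alpha=3$ and $m_\beta=1$.
\end{itemize}

\begin{lemma} \label{l:except}
If $\ell_\alpha=3$ for all $\alpha$, then $(Q,f,m)$ is exceptional.
\end{lemma}
\begin{proof}
We have $f^3=g^3=(gf^{-1})^2=1$. These relations present the alternating group
on four letters, which therefore acts transitively on $Q_1$, and the action
determines $(Q,f)$. The involution $gf^{-1}$ has no fixed points and all
involutions of this group are conjugate, so the stabilizers have order $1$
or~$3$. Subgroups of order $3$ are conjugate, hence there are at most two such
actions. The tetrahedron and the punctured monogon provide two, and
$m_\alpha=3/n_\alpha$.
\end{proof}

\subsection{A family of symmetric algebras}

For $t \in K$ let $\gL_t = KQ/I_t$, where $I_t$ is generated by the elements
\begin{equation} \label{e:It}
\alpha f(\alpha) - tA_{\balpha}, \qquad z_\alpha, \qquad
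B_\alpha - B_{\balpha} \qquad\qquad (\alpha \in Q_1).
\end{equation}
For $t=0$ the generators $z_\alpha$ are redundant, so $\gL_0=\Gamma$. For $t=1$
the generators $B_\alpha-B_{\balpha}$ are redundant, because modulo those of
the first kind
\begin{equation} \label{e:BB}
B_\alpha = \alpha A_{g(\alpha)} \equiv \Delta_\alpha \equiv
A_{\balpha} f^2(\alpha) = B_{\balpha}.
\end{equation}
Thus $\gL_1$ is the algebra on the right hand side of
Theorem~\ref{t:main}\eqref{it:finite}.

For each vertex $i$ choose an arrow $\alpha$ starting at $i$ and put
$B_i=B_\alpha$. Let
\[
\cB = \{e_i,\, B_i : i \in Q_0\} \cup
\{[\alpha]_k : \alpha \in Q_1,\ 0<k<\ell_\alpha\}.
\]

\begin{prop} \label{p:family}
For every $t$, the algebra $\gL_t$ is symmetric with basis $\cB$, and all
sufficiently long paths vanish in it. The structure constants in this basis
are polynomials in~$t$.
\end{prop}
\begin{proof}
\emph{Spanning.} In $\gL_t$ we have $y_\alpha = t\alpha A_{f(\alpha)}$, and
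$\alpha A_{f(\alpha)}$ begins with $z_\alpha$. Hence all mixed paths vanish.
If a path has an $f$-turn, the first relation in~\eqref{e:It} converts it into
a multiple of a path which is at least as long and has a $g$-turn, so is mixed
or a $g$-path. Finally, $B_\alpha \alpha = B_{\balpha}\alpha$, which is mixed
because $B_{\balpha}$ ends with $f^2(\alpha)$. So $[\alpha]_k=0$ for
$k>\ell_\alpha$. It follows that $\cB$ spans $\gL_t$ and that paths longer
than $\max_\alpha \ell_\alpha$ vanish.

\emph{The trace.} Define a linear form $\lambda_t$ on $KQ$ by
\[
\lambda_t(B_\alpha)=1, \qquad \lambda_t(\Delta_\alpha)=t \qquad
(\alpha \in Q_1),
\]
and by $\lambda_t(p)=0$ for all paths $p$ other than the cycles
$[\alpha]_{\ell_\alpha}$ and $\Delta_\alpha$. There is no conflict, as cycles
of the first kind have only $g$-turns and those of the second only $f$-turns.
Rotating a cycle does not change its value, so
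$\lambda_t(uv)=\lambda_t(vu)$ for all $u,v \in KQ$.

To see that $\lambda_t(I_t)=0$ it therefore suffices to check that
$\lambda_t(rp)=0$ for each generator $r$ in~\eqref{e:It} and each path $p$.
By~\eqref{e:complete}, both $\lambda_t(\alpha f(\alpha)p)$ and
$\lambda_t(tA_{\balpha}p)$ equal $t$ if $p=f^2(\alpha)$, and both are zero
otherwise. Next, $\lambda_t$ kills mixed paths. Lastly, $\lambda_t(B_\alpha p)$
and $\lambda_t(B_{\balpha}p)$ equal $1$ if $p$ is the trivial path at the
source of $\alpha$, and are zero otherwise. So $\lambda_t$ is a trace on
$\gL_t$.

\emph{The dual basis.} For $q \in \cB$ define $q^*$ by
\[
e_i^*=B_i, \qquad B_i^*=e_i, \qquad
[\alpha]_k^* = c_\alpha [g^k(\alpha)]_{\ell_\alpha-k}.
\]
A product of two $g$-paths in $KQ$ is never a $\Delta_\alpha$, since one of the
factors would contain an $f$-turn. So for $p,q \in \cB$ the value
$\lambda_t(pq^*)$ can be non-zero only when $pq^*$ is a non-zero multiple of
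some $B_\alpha$. This happens exactly when $p=q$, and we get
$\lambda_t(pq^*)=\delta_{pq}$. Hence $\cB$ is linearly independent in $\gL_t$,
and the symmetric associative form $(u,v) \mapsto \lambda_t(uv)$ is
non-degenerate. The coefficient of $q$ in a product $pp'$ of basis elements is
$\lambda_t(pp'q^*)$, a polynomial in $t$.
\end{proof}

\subsection{Weights on the arrows}

From now on $(Q,f,m)$ is not exceptional. Given a function $w$ on $Q_1$, the
\emph{weight} $w(p)$ of a path $p$, or of a non-zero multiple of it, is the sum
of the values of $w$ along $p$.

\begin{lemma} \label{l:weight}
There are a function $w \colon Q_1 \to \bZ$ and integers $a<b$ such that
$w(\Delta_\alpha)=a$ and $w(B_\alpha)=b$ for all $\alpha$.
\end{lemma}
\begin{proof}
Let $\mu$ be the average of the function
$1/\ell \colon \alpha \mapsto 1/\ell_\alpha$. By admissibility and
Lemma~\ref{l:except}, $\mu<1/3$.

Give $\bQ^{Q_1}$ the standard inner product, and let $V_f$ and $V_g$ be the
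subspaces of $f$-invariant and of $g$-invariant functions. By transitivity
$V_f \cap V_g$ consists of the constants, so
\[
1/\ell-\mu \in (V_f \cap V_g)^\perp = V_f^\perp + V_g^\perp .
\]
Write $1/\ell-\mu = u+v$, where $u$ has sum zero on each $f$-orbit and $v$ has
sum zero on each $g$-orbit, and put $w = \mu+u = 1/\ell-v$. The first
expression gives $w(\Delta_\alpha)=3\mu<1$ and the second gives
$w(B_\alpha)=1$. Now clear denominators.
\end{proof}

Fix such $w$, $a$, $b$ and put $d=b-a>0$. By~\eqref{e:complete},
\begin{equation} \label{e:gap}
w(A_{\balpha}) = w(\alpha f(\alpha)) + d \qquad (\alpha \in Q_1).
\end{equation}

\begin{remark}
We do not need the weights to be positive. The function $1/\ell$ itself would
not do, even with an inequality in place of $w(\Delta_\alpha)=a$: for the
tetrahedron with multiplicities $(1,1,1,2)$, which is not exceptional, it gives
one of the cycles $\Delta_\alpha$ the same weight as the $B_\alpha$. This
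example also shows that ``for some'' should read ``for all'' in condition~(c)
of~\cite[Proposition~2.12]{Ladkani14b}.
\end{remark}

\subsection{Finite dimensionality and degeneration}

\begin{proof}[Proof of Theorem~\ref{t:main}\eqref{it:finite}
and~\eqref{it:symmetric}]
Write $\gL=\wh{KQ}/J$, where $J$ is the closed ideal of relations. Modulo $J$,
\[
y_\alpha \equiv \alpha \cdot A_{f(\alpha)}, \qquad
z_\alpha \equiv A_{\balpha} \cdot gf(\alpha).
\]
Both right hand sides are mixed. This is clear for the first. For the second,
the arrow that continues $A_{\balpha}$ by a $g$-turn is $f^2(\alpha)$, so the
other arrow $gf(\alpha)$ continues it by an $f$-turn. In view
of~\eqref{e:gap}, every mixed path is thus congruent to a multiple of a mixed
path whose weight is larger by $d$.

Iterating, a mixed path $p$ is congruent to multiples of infinitely many
distinct paths, hence of arbitrarily long ones. As $J$ is closed, $p \in J$.
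In particular $z_\alpha \in J$, and so $I_1 \subseteq J$ by~\eqref{e:BB}.

By Proposition~\ref{p:family}, $I_1$ contains all long paths. Hence the closed
ideal $J$ contains all series of long paths, and the natural map
$\gL_1 \to \gL$ is onto. For the same reason the projection $KQ \to \gL_1$
extends continuously to $\wh{KQ}$. The extension kills $J$ and so gives a left
inverse of $\gL_1 \to \gL$. Thus $\gL \simeq \gL_1$, which is
finite-dimensional and symmetric by Proposition~\ref{p:family}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\eqref{it:tame}]
The presentations~\eqref{e:It} are compatible with field extensions, so we may
assume that $K=\overline{K}$. For $x \in K^\times$ consider the automorphism
$\alpha \mapsto x^{w(\alpha)}\alpha$ of $KQ$. By~\eqref{e:gap} it sends
$\alpha f(\alpha)-A_{\balpha}$ to a non-zero multiple of
$\alpha f(\alpha)-x^dA_{\balpha}$, and it merely rescales $z_\alpha$ and
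$B_\alpha-B_{\balpha}$. Hence $\gL_{x^d} \simeq \gL_1 \simeq \gL$.

By Proposition~\ref{p:family}, $x \mapsto \gL_{x^d}$ is a morphism from the
affine line to the variety of algebra structures on $K^{\cB}$. Its value at
$x=0$ is $\Gamma$, which therefore lies in the closure of the orbit of $\gL$.
In other words, $\gL$ degenerates to $\Gamma$. Now $\Gamma$ is special
biserial, special biserial algebras are tame~\cite{WW85}, and an algebra having
a tame degeneration is tame~\cite{Geiss95}.
\end{proof}

\section{Symmetric 2-CY-tilted algebras}

\subsection{The cluster category}

Let $D=\Hom_K(-,K)$. A $\Hom$-finite triangulated category $\cC$ with
suspension $\Sigma$ is \emph{2-Calabi-Yau} if there are bifunctorial
isomorphisms $\Hom(X,\Sigma^2Y) \simeq D\Hom(Y,X)$. An object $T$ is
\emph{cluster-tilting} if $\add T = \{X : \Hom(T,\Sigma X)=0\}$.

A \emph{hyperpotential} on $Q$ is a family $(\rho_\alpha)_{\alpha \in Q_1}$ in
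$\wh{KQ}$, with $\rho_\alpha$ a combination of paths from the target of
$\alpha$ to its source, such that $\sum_\alpha [\alpha,\rho_\alpha]=0$. Its
\emph{Jacobian algebra} is the quotient of $\wh{KQ}$ by the closed ideal
generated by the $\rho_\alpha$. Its \emph{cluster category} is the Verdier
quotient of the perfect derived category of its complete Ginzburg dg algebra by
the dg modules with finite-dimensional total cohomology. Being a Verdier
quotient of an algebraic triangulated category, it is
algebraic~\cite[\S3.6]{Keller06}.

We use the following theorem of Amiot~\cite{Amiot09} and
Keller~\cite{Keller11}, see also~\cite[Appendix]{KellerYang11}, in the form
given for hyperpotentials in~\cite[Proposition~1 and its
corollary]{Ladkani14a}. \emph{If the Jacobian algebra of a hyperpotential is
finite-dimensional, then the cluster category is $\Hom$-finite and
2-Calabi-Yau, and the image of the Ginzburg algebra in it is a cluster-tilting
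object whose endomorphism algebra is the Jacobian algebra.}

\begin{proof}[Proof of Theorem~\ref{t:main}\eqref{it:potential}]
The elements $\rho_\alpha=f(\alpha)f^2(\alpha)-A_{g(\alpha)}$ are the defining
relations of $\gL$, reindexed. We have
$\alpha\rho_\alpha=\Delta_\alpha-B_\alpha$ and
$\rho_\alpha\alpha=\Delta_{f(\alpha)}-B_{g(\alpha)}$, and these have the same
sum over $\alpha$ because $f$ and $g$ are permutations. By
part~\eqref{it:finite} the theorem just quoted applies.
\end{proof}

\subsection{Periodicity}

Until the end of the proof of Theorem~\ref{t:CY}, let $\cC$, $T$ and $\gL$ be
as in that theorem. The functor $\Phi=\Hom(T,-)$ takes values in right
$\gL$-modules and is fully faithful on $\add T$.

Given $X \in \cC$, choose $T_0 \to X$ with $T_0 \in \add T$ and
$\Phi T_0 \to \Phi X$ onto, and complete it to a triangle
\begin{equation} \label{e:triangle}
T_1 \to T_0 \to X \to \Sigma T_1 .
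\end{equation}
The long exact sequence gives $\Phi\Sigma T_1=0$, so $T_1 \in \add T$. This
standard argument applies to any cluster-tilting object in place of $T$. The
next lemma is also known, cf.~\cite{IyamaOppermann13}.

\begin{lemma} \label{l:minus}
$\Hom(T,\Sigma^{-1}T)=0$.
\end{lemma}
\begin{proof}
Since $\Phi\Sigma^2T \simeq D\gL \simeq \gL$, there is a morphism
$u \colon T \to \Sigma^2T$ with $\Phi u$ bijective. Use $u$ as the middle map
in~\eqref{e:triangle}. Then $\Phi$ kills the map $T_1 \to T$, which is
therefore zero. So $T$ is a direct summand of $\Sigma^2T$, and
$\Hom(T,\Sigma^{-1}T)$ is a direct summand of $\Hom(T,\Sigma T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:CY}\eqref{it:period}]
For every $X$, the triangle~\eqref{e:triangle} and Lemma~\ref{l:minus} give an
exact sequence
\[
0 \to \Phi\Sigma^{-1}X \to \Phi T_1 \to \Phi T_0 \to \Phi X \to 0
\]
with projective middle terms. Thus $\Omega^2\Phi X \simeq \Phi\Sigma^{-1}X$ in
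$\stmod \gL$, and consequently $\Omega^4\Phi\Sigma^2X \simeq \Phi X$.

Given a module $M$, lift a free presentation of $M$ to a morphism
$T_1 \to T_0$ in $\add T$, and let $X$ be its cone. Then $\Phi X \simeq M$.
As $\Hom(\Sigma T_1,T)=0$, the left $\gL$-module $\Hom(X,T)$ is the kernel of
$\Hom(T_0,T) \to \Hom(T_1,T)$, which is $\Hom_\gL(M,\gL)$. Since
$\gL \simeq D\gL$ as bimodules,
\[
\Phi\Sigma^2X \simeq D\Hom(X,T) \simeq D\Hom_\gL(M,D\gL) \simeq M .
\]
Hence $\Omega^4M \simeq M$.
\end{proof}

\subsection{Derived equivalences}

Assume now that $\cC$ is algebraic. By~\eqref{e:triangle}, $T$ generates $\cC$
as a thick subcategory. By Keller's theorem~\cite[Theorem~3.8]{Keller06} we
may then regard $\cC$ as a full triangulated subcategory of the derived
category $\cD(E)$ of a dg algebra $E$, with $T=E$. We have
$H^iE=\Hom(T,\Sigma^iT)$, so Lemma~\ref{l:minus} gives
\[
H^{-1}E=0, \qquad H^0E=\gL, \qquad H^1E=0 .
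\]
Let $R$ be the dg subalgebra $\cdots \to E^{-2} \to E^{-1} \to Z^0E$ of $E$.
The morphisms of dg algebras $\gL \leftarrow R \rightarrow E$ induce triangle
functors
\[
F = -\Lotimes_R \gL \colon \cD(R) \to \cD(\gL), \qquad
G = -\Lotimes_R E \colon \cD(R) \to \cD(E).
\]
Let $\cF$ be the smallest full subcategory of $\cD(R)$ that contains $R$ and
$\Sigma R$ and is closed under extensions and direct summands.

\begin{lemma} \label{l:twoterm}
Let $X,Y \in \cF$. Both $F$ and $G$ are bijective on $\Hom(X,Y)$. On
$\Hom(X,\Sigma Y)$, the functor $F$ is bijective and $G$ is injective.
\end{lemma}
\begin{proof}
For a dg $R$-bimodule $N$ put
$h^i(N)=\Hom_{\cD(R)}(X,\Sigma^iY \Lotimes_R N)$. Then $h^i(N)=0$ whenever
$H^{i-1}N=H^iN=H^{i+1}N=0$. Indeed, for $X,Y \in \{R,\Sigma R\}$ the space
$h^i(N)$ is one of these three, and vanishing passes to extensions and
summands in each variable.

By adjunction, the maps induced by $F$ and $G$ on $\Hom(X,\Sigma^iY)$ are
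$h^i(R) \to h^i(\gL)$ and $h^i(R) \to h^i(E)$. The kernel $N$ of the
surjection $R \to \gL$ has cohomology only in degrees $\leq -2$, so $h^i(N)=0$
for $i \geq 0$. The bimodule $E/R$ has cohomology only in degrees $\geq 2$, so
$h^i(E/R)=0$ for $i \leq 0$. The two long exact sequences give the claims.
\end{proof}

Recall that $C \in \per\gL$ is a \emph{tilting complex} if
$\Hom(C,\Sigma^iC)=0$ for $i \neq 0$ and $C$ generates $\per\gL$ as a thick
subcategory. Since $\gL$ is symmetric, there are bifunctorial isomorphisms
\begin{equation} \label{e:0CY}
\Hom(C,C') \simeq D\Hom(C',C) \qquad (C,C' \in \per\gL),
\end{equation}
see~\cite[\S I.4.6]{Happel88}.

\begin{proof}[Proof of Theorem~\ref{t:CY}\eqref{it:tilt}]
Idempotents split in $\cD(R)$, so by Lemma~\ref{l:twoterm} the functor $G$
induces an equivalence $\add Y \to \add GY$ for each $Y \in \cF$. In
particular, the first map in the triangle~\eqref{e:triangle} for $T'$ lifts to
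$\add R$. The cone $X$ of the lift lies in $\cF$ and satisfies $GX \simeq T'$.
Put $C=FX$, a complex of finitely generated projective $\gL$-modules in degrees
$-1$ and $0$. By Lemma~\ref{l:twoterm},
\[
\End(C) \simeq \End(X) \simeq \End(T'), \qquad
\Hom(C,\Sigma C) \simeq \Hom(X,\Sigma X) \hookrightarrow
\Hom(T',\Sigma T')=0 .
\]
Then $\Hom(C,\Sigma^{-1}C)=0$ by~\eqref{e:0CY}, and $\Hom(C,\Sigma^iC)=0$ for
$|i| \geq 2$ for degree reasons.

It remains to prove generation. Apply~\eqref{e:triangle} to the object
$\Sigma T$ and the cluster-tilting object $T'$. After rotation we get a
triangle $T \to T'_1 \to T'_0 \to \Sigma T$ with $T'_0,T'_1 \in \add T'$.
Lift its first map to $R \to X_1$ with $X_1 \in \add X$, and complete the lift
to a triangle
\[
R \to X_1 \to X_0 \to \Sigma R .
\]
Then $X_0 \in \cF$ and $GX_0 \simeq T'_0 \in \add GX$. As $G$ is fully faithful
on $\cF$, it follows that $X_0 \in \add X$. Applying $F$ shows that $\gL=FR$
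lies in the thick subcategory generated by $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\eqref{it:quasi}
and~\eqref{it:mut}]
The triangulation algebra $\gL$ is symmetric and tame, and
Theorem~\ref{t:CY}\eqref{it:period} gives the periodicity. All its relations
lie in the square of the arrow ideal, so its Gabriel quiver is $Q$. Hence $\gL$
is indecomposable. Every vertex of the separated quiver of $Q$ has valency two,
so this quiver is a union of cycles. Therefore $\gL$ is of infinite
representation type already modulo the square of its
radical~\cite[\S X.2]{ARS95}. This proves~\eqref{it:quasi}.

Let $T'$ be any cluster-tilting object of $\cC$ and put $\gL'=\End_{\cC}(T')$.
By Theorem~\ref{t:CY}\eqref{it:tilt}, $\gL' \simeq \End(C)$ for a tilting
complex $C$. Rickard's theorem~\cite{Rickard89a} says that $\gL'$ is then
derived equivalent to $\gL$ and has the same center, so it is indecomposable.
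It is symmetric by~\eqref{e:0CY}, and Theorem~\ref{t:CY}\eqref{it:period}
applied to $T'$ gives the periodicity.

Finally, $C \otimes_K \overline{K}$ is again a tilting complex, so
$\gL \otimes_K \overline{K}$ and $\gL' \otimes_K \overline{K}$ are derived
equivalent. Derived equivalent self-injective algebras are stably
equivalent~\cite[Corollary~2.2]{Rickard89b}, and stably equivalent algebras
have the same representation type~\cite{Krause97}. So $\gL'$ is tame of
infinite representation type, which proves~\eqref{it:mut}.
\end{proof}

\end{document}
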